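# A SHARP THRESHOLD FOR THE SPLITTING OF THALAMOCORTICAL STATES IN THE ANTI-FERROMAGNETIC ISING MODEL UNDER METROPOLIS DYNAMICS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Simulations by Costa and Sporns showed that anti-ferromagnetic Metropolis dynamics splits the cat thalamocortical network into two oppositely activated groups, and that attenuating the thalamocortical connections restores diversity. This article determines exactly when the splitting occurs in large random thalamocortical networks, dense or sparse, at any fixed temperature and out of equilibrium. Two distinct thresholds are found for the weight $f$ of the thalamocortical connections. At the first, of the order of the inverse square root of the mean degree, the thalamus becomes ordered while the cortex remains unpolarized. Its late-time magnetization solves the random-field Curie–Weiss equation, although no two thalamic nodes are connected. The cortex becomes fully polarized only at a second threshold, of order one, and its whole transient is obtained in closed form. The main step is a proof that the frustrated cortex cancels the mean thalamic input with an error negligible even against the fluctuations of its local fields. With the densities of the cat, the formulas place the two weights used in the original simulations on the observed sides of the transition, with no fitted parameter.

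## 1. INTRODUCTION

How much of the collective activity of the brain is dictated by its wiring? Costa and Sporns [1] examined this question by placing anti-ferromagnetic Ising spins on the thalamocortical network of the cat. With equal weights on all connections, cortex and thalamus formed two nearly uniform groups of opposite sign. With the thalamocortical weight reduced to $f=0.2$, diversified activity returned. The splitting survived rewiring. It was attributed to virtual ferromagnetic links created by the thalamus, which outnumber the cortical connections. No threshold was derived.

Later theory does not cover this situation. Dynamical transitions are known for block mean-field models, whose couplings are uniform within blocks and of order $1/n$ [2,3]. For the anti-ferromagnet on a random graph of mean degree $d$, rapid mixing is known for inverse temperatures $\beta\lesssim d^{-1/2}$, while beyond that scale the mixing time is exponential [4]. Low-temperature ordering has been proved when an ordered state dominates the disorder [5,6]. For spin glasses, dynamical mean-field equations have been established for a block approximation of systematic updating [7]. The setting of [1] combines a fixed temperature, random single-spin updates and a frustrated cortex, and near the transition the disorder is as strong as the ordering force.

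The objective of the current work is to locate the transition exactly in that setting. We show that the thalamus behaves at late times as a random-field Curie–Weiss ferromagnet, a model whose own statics and dynamics are classical [8,9]. The reason is a cancellation of mean inputs akin to the balanced state of neuronal networks [10,11]. We prove it without solving the cortical dynamics. The tools borrowed are Gaussian conditioning on blocks of updates [7,12] and a Lindeberg comparison of path densities, in the spirit of [13].

Section 2 presents the model, and Section 3 states and proves the results. Section 4 translates them into correlations and compares them with [1].

## 2. MATERIALS AND METHODS

### 2.1. Thalamocortical Networks

There are $n$ cortical and $m$ thalamic nodes. Independently, each cortical pair is connected with probability $p$, and each cortical–thalamic pair with probability $q$. The respective adjacency matrices are $A$ and $B$. Thalamic nodes are not interconnected.

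The parameters may depend on $n$. We assume that $d=np\ge\log n$, that $m/n$ and $q/p$ are bounded away from $0$ and $\infty$, and that $p,q$ are bounded away from $1$. The weight $f>0$ is bounded. Three combinations of these parameters will matter:

$$\kappa_n=\frac{f^2q^2m}{p},\qquad \sigma_n=f\sqrt{nq(1-q)},\qquad \rho_n=\frac{fqm}{pn}.$$

### 2.2. Ising Model

Cortical spins $s_i=\pm1$ and thalamic spins $r_a=\pm1$ have energy

$$H=\sum_{i<j}A_{ij}s_is_j+f\sum_{i,a}B_{ia}s_ir_a .$$

Each node attempts a flip at the rings of a rate-one Poisson clock. A flip costing energy $\Delta$ is accepted with the Metropolis probability $w(\Delta)=\min(1,e^{-\beta\Delta})$, where $\beta\in(0,\infty)$ is fixed. All proofs also apply to the heat-bath rule $w(\Delta)=(1+e^{\beta\Delta})^{-1}$.

The magnetizations are $x=n^{-1}\sum s_i$ and $y=m^{-1}\sum r_a$. Initial spins are independent of each other and of the network. The cortical ones have mean zero. The thalamic ones have mean $y_0\in(0,1]$, which may be arbitrarily small.

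We write $\mathcal L$ for the generator, $C$ for constants and $o(1)$ for terms vanishing as $n\to\infty$. We set $\operatorname{sgn}0=1$.

### 2.3. Local Fields

Let $v=\sqrt{np(1-p)}$, which is of order $\sqrt d$, and define

$$W=\frac{A-\mathbb EA}{v},\quad Z=\frac{B-\mathbb EB}{\sqrt{nq(1-q)}},\quad F=Ws,\quad X=-Z^{\mathsf T}s,\quad z=\frac dv(x+\rho_ny).$$

Flipping $s_i$ costs $\Delta_i=-2s_iU_i$ and flipping $r_a$ costs $2r_ah_a$, where

$$U_i=v(F_i+z)+e_i,\qquad e=-ps+\sigma_nZr, \tag{1}$$

$$h_a=-fqn\,x+\sigma_nX_a=\kappa_ny+\sigma_nX_a-\frac{fqv}{p}\,z. \tag{2}$$

Completing a square gives

$$H=\frac v2\,s\cdot Ws+\frac{n(1-p)}2z^2-\frac{m\kappa_n}2y^2+\sigma_n\,s\cdot Zr-\frac{pn}2. \tag{3}$$

The third term is a ferromagnetic interaction within the thalamus. The first term is of order $n\sqrt d$, so it could easily pay for a nonzero $z$. By (2), this would shift the thalamic fields at leading order. Excluding such a shift is the main difficulty.

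**Lemma 1.** *There are a constant $C_0$, a function $\omega(\eta)\to0$ as $\eta\to0$, and events $\mathcal G_n$ of probability tending to one, on which $\|W\|,\|Z\|\le C_0$ and, for each fixed $\eta>0$,*

$$\sup_{s,\theta}\ \frac1n\#\{i:|(Ws)_i+\theta|\le\eta\}\le\omega(\eta)+o(1).$$

*Proof.* Consider a graph on $N$ nodes with independent edges of probability at most $D/N$, where $D\ge\log N$. Its centered adjacency matrix has norm $O(\sqrt D)$ with high probability [14, Theorem 5.2]. This bounds $W$ and $Z$.

Fix $\nu<1/2$, a state $s$, a number $\theta$ and a set $S$ of $\lceil\nu n\rceil$ nodes. Given the edges inside $S$, the $F_i$ with $i\in S$ are independent. Each is a sum of independent terms bounded by $1/v$, with total variance at least $1/2$. By the Berry–Esseen theorem, all of them satisfy $|F_i+\theta|\le2\eta$ with probability at most $(C\eta)^{\nu n}$.

There are at most $4^n$ pairs $(s,S)$, and $\theta$ can be restricted to a grid of mesh $\eta$ with $O(n/\eta)$ points. The union bound vanishes for $\eta$ small in terms of $\nu$. A diagonal argument over $\nu$ gives $\mathcal G_n$. ∎

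Estimates on the dynamics below are made on $\mathcal G_n$.

## 3. RESULTS AND DISCUSSION

With $g$ a standard normal variable, put

$$\Psi(y)=\mathbb E\tanh\beta(\kappa y+\sigma g),\qquad \Lambda=\Psi'(0)=\beta\kappa\,\mathbb E\operatorname{sech}^2(\beta\sigma g).$$

For $\kappa,\sigma>0$, the derivative $\Psi'$ is a convolution of two even functions that decrease strictly on $[0,\infty)$, and so it has the same property. Hence $\Psi$ is odd, increasing and strictly concave on $[0,\infty)$. Its largest fixed point $y_*$ is positive exactly when $\Lambda>1$.

**Theorem 1 (attenuated connections).** *Suppose that $\kappa_n\to\kappa<\infty$ and $\sigma_n\to\sigma$.*

*(a) For every $T$, $\int_0^T|z|\,dt\to0$ in probability. That is, $x=-\rho_ny+o(d^{-1/2})$ in time average.*

*(b) The processes $y(\cdot)$ are tight for locally uniform convergence as $n\to\infty$. Every limit in law is almost surely a continuous path with $y(t)\to y_*$ as $t\to\infty$. Thus the thalamus orders if and only if $\Lambda>1$.*

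*(c) For the heat-bath rule, the limit is the solution of $y'=-y+\Psi(y)$ with $y(0)=y_0$.*

**Theorem 2 (stronger connections).** *Suppose that $f\sqrt d\to\infty$ and $\rho_n\to\rho\ge0$. Then, in probability and uniformly on bounded time intervals,*

$$y(t)\to\bar y(t)=1-(1-y_0)e^{-t},\qquad x(t)\to\bar x(t)=-\min\{1-e^{-t},\ \rho\,\bar y(t)\}.$$

Since $\kappa_n$ and $\sigma_n^2$ are both of order $f^2d$, the two theorems cover all bounded weights, up to passing to subsequences. Sections 3.1 and 3.2 prove Theorem 1, where $f,\rho_n=O(d^{-1/2})$. Section 3.3 proves Theorem 2.

### 3.1. Cortical Regions under Attenuated Connections

Call node $i$ *decided* if $|F_i+z|>\eta$ and $|e_i|\le\eta v/2$. Here $\|e\|^2\le Cn$, so in every state all but a fraction $\omega(\eta)+o(1)$ of the nodes are decided. Updating a decided node gives $-\operatorname{sgn}(F_i+z)$, except with probability at most $e^{-\beta\eta v}$.

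As $\eta$ is arbitrary, we obtain uniformly over states

$$\mathcal Lz=-z-\frac dv\big(S+o(1)\big),\qquad S=\frac1n\sum_i\operatorname{sgn}(F_i+z). \tag{4}$$

The squares of the $n+m$ possible jumps of $z$ have bounded sum. Also, $S\operatorname{sgn}z\ge1/2$ when $|z|\ge2C_0+1$, by Chebyshev's inequality. Taylor expansion therefore gives $\mathcal L\cosh z\le(d/v)(C-\frac18\cosh z)$ for large $n$. The initial value $z(0)$ is sub-Gaussian, so

$$\sup_t\mathbb E\cosh z(t)\le C. \tag{5}$$

**Sampling the trajectory.** Fix $T$ and an integer $k\ge T$. Put $\tau=T/k$, $t_l=l\tau$ and $s^l=s(t_l)$. For $0\le l<k$ define

$$Y^l=Ws^l+\tau\xi^l,\qquad \theta_l=-\operatorname{median}(Y^l),$$

where the entries of the auxiliary vectors $\xi^l$ are independent standard logistic variables. We write $\approx0$ for a quantity that vanishes when first $n\to\infty$ and then $k\to\infty$.

For $t\in[t_l,t_{l+1})$, consider the three signs

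$$\operatorname{sgn}(F_i(t)+z(t)),\qquad \operatorname{sgn}(Y_i^l+z(t)),\qquad \operatorname{sgn}(Y^l_i+\theta_l).$$

Let $D_1(t)$ be the fraction of nodes where the first two differ, and $D_2(t)$ the fraction where the last two differ.

**Lemma 2.** $\mathbb E\int_0^T(D_1+D_2)\,dt\approx0$.

*Proof.* The norm bound gives $\mathbb E\|F(t)-Y^l\|^2\le C\tau n$. Hence $\mathbb ED_1\le\omega(\eta)+C\tau/\eta^2+o(1)$, and $\mathbb ED_1\approx0$ uniformly in $t$.

Next, $\mathbb E\theta_l^2\le C$ because $\theta_l^2\le2\|Y^l\|^2/n$. Apply Dynkin's formula to $(z-\theta_l)^2$ on $[t_l,t_{l+1}]$ and divide by $d/v\to\infty$. By (4) and (5),

$$\mathbb E\int_{t_l}^{t_{l+1}}(z-\theta_l)S\,dt=o(1).$$

Since $-\theta_l$ is a median, $(z-\theta_l)S\ge|z-\theta_l|(2D_2-2D_1-2/n)$. The Cauchy–Schwarz inequality then yields $\mathbb E\int_0^T|z-\theta_l|D_2\,dt\approx0$.

When $|z-\theta_l|\le\eta$, every node counted by $D_2$ has $|F_i(t_l)+\theta_l|\le2\eta$ or $\tau|\xi_i^l|>\eta$. Consequently

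$$\mathbb E\int_0^T D_2\,dt\le\frac1\eta\,\mathbb E\int_0^T|z-\theta_l|D_2\,dt+T\big(\omega(2\eta)+C\tau^2/\eta^2\big)+o(1).$$

Let $n\to\infty$, then $k\to\infty$, then $\eta\to0$. ∎

**Compressing the trajectory.** Let $I_i^l=1$ if clock $i$ rings in $(t_l,t_{l+1}]$, and $I_i^l=0$ otherwise. In the first case call $(i,l)$ *active*. Consider the rule

$$s_i^{l+1}=\begin{cases}-\operatorname{sgn}(Y_i^l+\theta_l)&\text{if }I_i^l=1,\\ s_i^l&\text{if }I_i^l=0.\end{cases} \tag{6}$$

The true trajectory can violate (6) only at active pairs. By Lemma 2 and the property of decided nodes, the expected number of violations divided by $n$ is $\approx0$.

With high probability there are at most $2Tn$ active pairs, which we number lexicographically. For $\mathcal E\subset\{1,\dots,\lfloor2Tn\rfloor\}$, let $\mathbf s(\mathcal E)$ be the sequence obtained by iterating (6), reversing the outcome at the active pairs listed in $\mathcal E$. In this iteration $Y^l$ and $\theta_l$ are computed from the sequence itself. Thus $\mathbf s(\mathcal E)$ depends only on $W,s^0,I,\xi$. We have shown that, for every $\varepsilon>0$,

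$$\mathbb P\big((s^0,\dots,s^k)\ne\mathbf s(\mathcal E)\text{ for all }|\mathcal E|\le\varepsilon n\big)\approx0. \tag{7}$$

For small $\varepsilon$ there are at most $e^{\chi(\varepsilon)n}$ such sets, where $\chi(\varepsilon)=\varepsilon\log(2eT/\varepsilon)$. This exponent tends to zero with $\varepsilon$ and *does not depend on $k$*.

Let $W'$ be a symmetric matrix with independent centered Gaussian entries, of variance $1/n$ off the diagonal and $2/n$ on it.

**Lemma 3.** *Fix $k$ and $\mathcal E$, and consider the iteration defining $\mathbf s(\mathcal E)$.*

*(i) Replacing $W$ by $W'$ changes the probability of any event concerning $(Y^0,\dots,Y^{k-1})$ by a factor $e^{o(n)}$, uniformly in $\mathcal E$ and in the event.*

*(ii) With $W'$, there are independent standard Gaussian vectors $g^j$, independent of $(s^0,I,\xi)$, and random coefficients with $\sum_jb_{lj}^2=1$, such that*

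$$Y^l=\sum_{j\le l}\big(b_{lj}g^j+c_{lj}s^j\big)+\tau\xi^l. \tag{8}$$

*Proof.* (i) Condition on $(s^0,I)$. A value $(u^0,\dots,u^{k-1})$ of the $Y^l$ determines all the $s^l$. The density at that value is $\mathbb E\Phi(W)$, where

$$\Phi(W)=\prod_{l,i}\ell\big(u_i^l-(Ws^l)_i\big)$$

and $\ell$ is the density of $\tau\xi_i^l$. The first three derivatives of $\log\ell$ are bounded. As a function of a single entry $\zeta=W_{ij}=W_{ji}$, the first three derivatives of $\Phi$ are therefore bounded by $C\Phi(0)e^{C|\zeta|}$, with $C=C(k,T)$.

Off the diagonal, both laws of $\zeta$ have mean $0$, variance $1/n$ and $\mathbb E|\zeta|^3e^{C|\zeta|}=O(1/(nv))$. By Taylor's formula, replacing one entry changes $\mathbb E\Phi$ by a factor $1+O(1/(nv))$. A diagonal entry costs a factor $1+O(1/n)$. The total factor is $e^{O(n/v)}$.

(ii) Let $\varphi^0,\varphi^1,\dots$ be the Gram–Schmidt orthonormalization of $s^0,s^1,\dots$, and let $\Pi_l$ project onto the span of $s^0,\dots,s^l$. Condition on $(s^0,I,\xi)$ and on $W'\varphi^0,\dots,W'\varphi^{l-1}$. Then $\varphi^l$ is determined. By orthogonal invariance, the restriction of $W'$ to the complement of the earlier vectors keeps its Gaussian law.

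Hence $\sqrt n(1-\Pi_l)W'\varphi^l$ is standard Gaussian on the range of $1-\Pi_l$. Adding an independent standard Gaussian vector in the range of $\Pi_l$ defines $g^l$. If $s^l$ lies in the earlier span, take $\varphi^l=0$, $b_{jl}=0$ for all $j$, and a fresh $g^l$. Expanding $s^l=\sqrt n\sum_jb_{lj}\varphi^j$ gives (8). ∎

We do not need to know the coefficients in (8). The next lemma holds for all of them.

**Lemma 4.** *Read (6) and (8) as a recursion for a single node, with arbitrary deterministic $(b,c,\theta)$ satisfying $\sum_jb_{lj}^2=1$. For $L>0$ and $\delta\in(0,1]$ there is $\pi_0=\pi_0(T,L,\delta)\in(0,1)$, independent of $k$, with the following property. Suppose that, for all $l<k$,*

$$\mathbb P(|Y^l|>L)\le\tfrac12e^{-T},\qquad |\mathbb E\operatorname{sgn}(Y^l+\theta_l)|\le\pi_0e^{-T}.$$

*Then, for all $l<k$, we have $|\theta_l|\le\delta$, and $Y^l$ lies in each of $(\delta,2\delta)$ and $(-2\delta,-\delta)$ with probability at least $\pi_0$.*

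*Proof.* The node is never active with probability $e^{-T}$. On this event,

$$Y^l=g+\tau\xi^l+\bar c_ls^0,\qquad \bar c_l=\sum_jc_{lj},$$

with $g$ standard normal. Conditionally on the event, $|Y^l|\le L$ with probability at least $1/2$. Since $\mathbb P(|g+\tau\xi^l|>3)<1/2$, it follows that $|\bar c_l|\le L+3$. The conditional density of $Y^l$ on $[-2,2]$ is thus bounded below in terms of $L$ alone. This gives $\pi_0$ such that, for every interval of length $\delta$ in $[-2,2]$, the node is never active and $Y^l$ lies in the interval with probability at least $\pi_0$.

Let $\hat Y^l$ be the recursion with the same randomness and the same $b,c$, but with $\theta=0$. It agrees with $Y^l$ when the node is never active. Reversing the signs of $s^0,g^j,\xi^j$ shows that the law of $\hat Y^l$ is symmetric, and it has no atoms. Therefore

$$\psi_l:=\mathbb P\big(\operatorname{sgn}(\hat Y^l+\theta_l)\ne\operatorname{sgn}\hat Y^l\big)=\tfrac12\big|\mathbb E\operatorname{sgn}(\hat Y^l+\theta_l)\big|.$$

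The two recursions first separate at a step $j$ where the node is active and the event defining $\psi_j$ occurs. These two events are independent, so $\mathbb P(Y^l\ne\hat Y^l)\le\tau\sum_{j<l}\psi_j$. The second hypothesis now gives

$$\psi_l\le\tfrac12\pi_0e^{-T}+\tau\sum_{j<l}\psi_j.$$

By the discrete Gronwall inequality, $\psi_l\le\pi_0/2$. But $|\theta_l|>\delta$ would force $\psi_l\ge\pi_0$. ∎

**Proof of Theorem 1(a).** With high probability $\|Y^l\|^2\le C_1n$ for all $l<k$, with $C_1$ independent of $k$. Fix $\delta\in(0,1]$ and take $L^2=4C_1e^T$. Let $\pi_0$ be as in Lemma 4, and put $\gamma=\pi_0e^{-T}/8$. Choose $\varepsilon\le\gamma$ with $\chi(\varepsilon)<\gamma^2/40$. None of these choices depends on $k$.

Call $(Y^l)_{l<k}$ *bad* if it satisfies the above norm bounds and, for some $l$, one of the following holds:

- $|\theta_l|>\delta$;
- one of the intervals $(\delta,2\delta)$ and $(-2\delta,-\delta)$ contains fewer than $\pi_0n/2$ entries of $Y^l$.

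Fix $|\mathcal E|\le\varepsilon n$ and use $W'$. The data $(s_i^0,I_i,g_i,\xi_i)$ are independent and identically distributed over $i$. For the single-node recursion, consider the events "$Y^l$ lies in a given interval", as the interval and $(b,c,\theta)$ vary. For each value of $(s_i^0,I_i)$, these are Boolean combinations of a bounded number of half-spaces. They therefore form a class of finite Vapnik–Chervonenkis dimension.

For such a class, all empirical frequencies lie within $\gamma$ of their probabilities, except with probability at most $n^{C(k)}e^{-n\gamma^2/32}$ [15]. This holds simultaneously for all coefficients, hence for the random ones in (8). Nodes not involved in $\mathcal E$ obey the single-node recursion exactly. The actual frequencies are thus within $2\gamma$ of the single-node probabilities.

The norm bounds now give $\mathbb P(|Y^l|>L)\le e^{-T}/4+2\gamma\le e^{-T}/2$. The median property gives $|\mathbb E\operatorname{sgn}(Y^l+\theta_l)|\le4\gamma+2/n\le\pi_0e^{-T}$. By Lemma 4, the sequence is not bad.

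By Lemma 3(i), a bad sequence has probability at most $e^{-n\gamma^2/32+o(n)}$ under $W$ as well. The union bound over $\mathcal E$ and (7) show that the true sequence is bad with probability $\approx0$.

If it satisfies the norm bounds and is not bad, then $|z(t)|>2\delta$ implies $D_2(t)\ge\pi_0/2$. By Lemma 2, the expected time in $[0,T]$ with $|z|>2\delta$ is $\approx0$. This time does not involve $k$, so it is $o(1)$. Together with (5), this proves $\mathbb E\int_0^T|z|\,dt\to0$. ∎

### 3.2. Thalamic Regions under Attenuated Connections

The mean $\mu$ of a single spin in a prescribed field $h(t)$ obeys $\mu'=R(h,\mu)$, where

$$R(h,\mu)=(1-\mu)w(-2h)-(1+\mu)w(2h)=\Gamma(h)(\tanh\beta h-\mu)$$

and $\Gamma(h)=w(2h)+w(-2h)\in[1,2]$. For $|\mu|\le1$, the function $R$ is nondecreasing and $4\beta$-Lipschitz in $h$. It also satisfies $R(-h,-\mu)=-R(h,\mu)$. Solutions for two fields obey

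$$(\mu-\tilde\mu)'=-\Gamma(h)(\mu-\tilde\mu)+R(h,\tilde\mu)-R(\tilde h,\tilde\mu). \tag{9}$$

They are therefore monotone and Lipschitz in the field. Taking for $\tilde h$ the constant $h(t)$ gives

$$|\mu(t)-\tanh\beta h(t)|\le2e^{-t}+4\beta\int_0^te^{-(t-u)}|h(u)-h(t)|\,du. \tag{10}$$

Let $Q(t,u)=s(t)\cdot s(u)/n$, and let $N(t)$ be the number of cortical flips up to time $t$, divided by $n$. Counting clock rings shows that $(y,Q,N)$ is tight, with Lipschitz limits. Pass to a convergent subsequence.

**Lemma 5.** *Almost surely the limit has the following properties.*

*(i) $y(t)=\mathbb E_G\,\mu(t)$, where $\mu'=R(\kappa y+\sigma G,\mu)$, $\mu(0)=y_0$, and $G$ is a centered Gaussian process with covariance $Q$.*

*(ii) $Q(t,t+u)\to1$ as $t\to\infty$, for every fixed $u$.*

*Proof.* (i) Let $\hat r_a$ use the same initial value, clock and acceptance variables as $r_a$, but the field $\hat h_a=\kappa y(t_l)+\sigma X_a(t_l)$ on $[t_l,t_{l+1})$. By (2), Theorem 1(a) and $\|Z\|\le C_0$,

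$$\mathbb E\int_0^T\frac1m\sum_a|h_a-\hat h_a|\,dt\approx0.$$

The two spins separate at rate at most $2\beta|h_a-\hat h_a|$. Hence $\mathbb E|y(T)-m^{-1}\sum_a\hat r_a(T)|\approx0$.

Now replace $(s^l)$ by $\mathbf s(\mathcal E)$, and $(y(t_l))$ by a deterministic sequence. Condition on $W,s^0,I,\xi$, which are independent of $B$ and of all thalamic randomness. The $\hat r_a(T)$ are then independent and identically distributed. By Hoeffding's inequality, their average is within $\delta$ of its mean except with probability $2e^{-m\delta^2/2}$. For small $\varepsilon$, this allows a union bound over the $e^{\chi(\varepsilon)n}$ sets $\mathcal E$ and the $(m+1)^k$ possible sequences. By (7), the estimate applies to the true trajectory, up to a probability $\approx0$.

The mean in question is the expectation of a bounded Lipschitz function of $(X_a(t_l))_{l<k}$, by (9). This vector has covariance $s^l\cdot s^j/n$ and is a sum of independent terms of size $O(d^{-1/2})$. The central limit theorem replaces it, uniformly, by a Gaussian vector. Let $n\to\infty$ and then $k\to\infty$, using (9) again. This proves (i) at the arbitrary time $T$.

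(ii) By (3) and (5), $H\ge-Cnv$ and $\mathbb EH(0)\le Cnv$. We have $\Delta w(\Delta)\le1/\beta$ for $\Delta>0$, and $w(\Delta)\ge1/2$ for $\Delta<0$. Dynkin's formula for $H$ gives

$$\mathbb E\int_0^J\sum_i(\Delta_i)_-\,dt\le Cnv+CnJ.$$

A decided node has $|\Delta_i|\ge\eta v$, so it flips at rate at most $(\Delta_i)_-/(\eta v)+e^{-\beta\eta v}$. The other nodes form a fraction at most $\omega(\eta)+o(1)$. The martingale part of $N$ has variance $O(J/n)$. In the limit, therefore,

$$\mathbb E\sum_{j<J}\big(N(j+1)-N(j)-\omega(\eta)\big)_+\le C/\eta\qquad\text{for all }J.$$

The infinite sum is thus finite almost surely for each $\eta$, whence $N(j+1)-N(j)\to0$. Finally, $1-Q(t,u)\le2|N(t)-N(u)|$. ∎

**Proof of Theorem 1(b,c).** For the heat-bath rule $\Gamma\equiv1$, and Lemma 5(i) is the equation in (c). For (b), fix a limit $(y,Q)$ and let $\mathbb E$ average over $G$.

*Bounds at late times.* By (10) and Lemma 5(ii), a solution with field $\kappa y_1+\sigma G$, for constant $y_1$, has mean tending to $\Psi(y_1)$. Monotonicity in the field then gives

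$$\limsup y\le\Psi(\limsup y),\qquad \liminf y\ge\Psi(\liminf y). \tag{11}$$

*Positivity.* Let $\mu_\pm$ be the solutions with fields $h_\pm=\sigma G\pm\kappa y$ and initial values $\pm y_0$. The symmetry $G\mapsto-G$ gives $\mathbb E\mu_\pm=\pm y$. As long as $y\ge0$, equation (9) shows that $\mu_+-\mu_-$ stays positive and decays at rate at most $2$. Thus $y$ never vanishes, and

$$y(t)\ge e^{-2(t-u)}y(u)>0\qquad(t\ge u). \tag{12}$$

For $\Lambda\le1$, (11) and (12) give $y\to0$. For $\Lambda>1$ they give $y\to y_*$, unless $\liminf y=0$. It remains to exclude that case.

*Instability of zero.* Suppose that $\Lambda>1$ and $\liminf y=0$. Let $t_j$ minimize $y$ on $[0,j]$. Then $t_j\to\infty$ and $y(t_j)\to0$. By (12), for every fixed $L$,

$$y(t_j)\le y(t)\le e^{2L}y(t_j)\qquad\text{on }[t_j-L,t_j].$$

Define $K(t)\in[0,4\beta]$ by $R(h_+,\mu_-)-R(h_-,\mu_-)=2\kappa y(t)K(t)$. Integrate (9) over this interval, take expectations and divide by $2y(t_j)$. The result is

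$$1\ge\kappa\int_0^L\mathbb E\Big[\exp\Big(-\int_{t_j-u}^{t_j}\Gamma(h_+)\Big)K(t_j-u)\Big]du. \tag{13}$$

Write $g=G(t_j)$, which is standard normal. For fixed $u$, Lemma 5(ii) and (10) show that, in probability,

$$h_\pm(t_j-u)-\sigma g\to0,\qquad \mu_-(t_j-u)-\tanh\beta\sigma g\to0.$$

The derivative $\partial_hR$ is continuous for $h\ne0$, and it equals $\beta\Gamma(h)\operatorname{sech}^2\beta h$ at $\mu=\tanh\beta h$. By bounded convergence, the right side of (13) tends to

$$\beta\kappa\,\mathbb E\big[(1-e^{-L\Gamma(\sigma g)})\operatorname{sech}^2\beta\sigma g\big]\ge(1-e^{-L})\Lambda.$$

This exceeds $1$ for large $L$, a contradiction. ∎

### 3.3. Cortical and Thalamic Regions under Stronger Connections

**Proof of Theorem 2.** By (1), (2) and the norm bounds, the quantities $U_i-d(x+\rho_ny)$ and $h_a/f+qnx$ have mean square $O(d)$ over the nodes, in every state. Since $f\sqrt d\to\infty$, Chebyshev's inequality gives, for $K\ge1$,

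$$\mathcal Lx=-x-\operatorname{sgn}(x+\rho_ny)+O(K^{-2})+o(1)\quad\text{if }|x+\rho_ny|\ge K/\sqrt d, \tag{14}$$

$$\mathcal Ly=1-y+O(K^{-2})+o(1)\quad\text{if }x\le-K/\sqrt d. \tag{15}$$

The martingale parts of $x$ and $y$ have variance $O(1/n)$ on bounded intervals.

Let $t_*$ be the first time that $y\le y_0/2$, and put $V=(x+2K/\sqrt d)_+$. Since $\rho_n\sqrt d\to\infty$, (14) gives $\mathcal Lx\le-1/2$ whenever $t<t_*$ and $V>0$, for large $n$. Hence $\mathcal LV^2\le-V+4/n$ before $t_*$, and

$$\mathbb E\int_0^{T\wedge t_*}V\,dt=O(1/d).$$

The expected time before $T\wedge t_*$ with $x>-K/\sqrt d$ is therefore $O(d^{-1/2})$. By (15), $y$ stays within $O(K^{-2})+o(1)$ of $\bar y$ up to that time, with high probability. For large $K$ this forces $t_*>T$. Letting $K\to\infty$ proves that $y\to\bar y$.

Every limit path $x$ is Lipschitz, with $x(0)=0$ and $|x'+x|\le1$. In particular $x\ge-(1-e^{-t})$. By (14), $x'=-x-\operatorname{sgn}(x+\rho\bar y)$ almost everywhere on the set where $x+\rho\bar y\ne0$.

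The function $\bar x$ is nonincreasing and satisfies $\bar x'\ge-\bar x-1$. Indeed, equality holds on the first branch of the minimum. The second branch is strictly smaller only if $\rho<1$, and there $\bar x'=-\bar x-\rho$.

Where $x>\bar x$, we have $x+\rho\bar y>0$, so $x'=-x-1\le\bar x'$. Where $x<\bar x$, necessarily $\bar x=-\rho\bar y$, so $x'=1-x\ge0\ge\bar x'$. Thus $|x-\bar x|$ never increases, and $x=\bar x$. ∎

## 4. RELATING CONNECTIVITY AND CORRELATIONS

Let $\phi$ be the standard normal density. Then

$$\Lambda=\frac\kappa\sigma\int\operatorname{sech}^2(u)\,\phi\Big(\frac u{\beta\sigma}\Big)\,du. \tag{16}$$

Evaluated at $\kappa_n,\sigma_n$, this increases strictly from $0$ to $\infty$ with $f$. The thalamic threshold is therefore the unique root $f_c$ of

$$\frac{\beta f_c^2q^2m}{p}\;\mathbb E\operatorname{sech}^2\!\Big(\beta f_c\sqrt{nq(1-q)}\,g\Big)=1.$$

By (16), $f_c$ decreases with $\beta$ to the positive limit $\frac{p}{q^2m}\sqrt{\pi nq(1-q)/2}$. The irregularity of the wiring thus protects diversity at every temperature. The second threshold, at which $\rho_n=1$, is $f_s=pn/(qm)$.

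Choose the sign of the initial thalamic bias by a fair coin, so that every spin has mean zero. By exchangeability, the equal-time correlations between distinct nodes, averaged over networks and runs, are $\mathbb Ey^2$, $\mathbb Ex^2$ and $\mathbb Exy$, up to $O(1/n)$. Their late-time values in the large-network limit are as follows.

| Weight | Thalamus–thalamus | Cortex–cortex | Cortex–thalamus |
|---|---|---|---|
| $f\le f_c$ | $0$ | $0$ | $0$ |
| $\lim f/f_c\in(1,\infty)$ | $y_*^2>0$ | $0$ | $0$ |
| $f/f_c\to\infty$ | $1$ | $\min(1,\rho)^2$ | $-\min(1,\rho)$ |

The comparison of connection counts proposed in [1] corresponds to $\rho\ge1$. It governs only the complete alignment of the cortex. The thalamus orders at a weight smaller by a factor of order $\sqrt d$. For $d^{-1/2}\ll f\ll1$ there is an intermediate phase, with a uniform thalamus and an unpolarized cortex. Beyond it, the thalamic modulation of the mean cortical correlation is exactly quadratic in $f$, until saturation.

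As an illustration, take the values reported in [1]: $n=53$, $m=42$, $p=0.219$, $q=0.286$ and $\beta\approx1.10$. Inserting $1-t^2/2\le\sqrt{2\pi}\,\phi(t)\le1$ in (16) gives

$$\sqrt{\frac2\pi}\,\frac\kappa\sigma\Big(1-\frac{\pi^2}{24\beta^2\sigma^2}\Big)\le\Lambda\le\sqrt{\frac2\pi}\,\frac\kappa\sigma .$$

Here $\sqrt{2/\pi}\,\kappa/\sigma\approx3.80f$ and $\beta\sigma\approx3.62f$. It follows that

$$0.26<f_c<0.36,\qquad f_s\approx0.97.$$

The weight $f=0.2$, at which diversity was observed, lies below $f_c$. The weight $f=1$, at which the network split, lies just above $f_s$. This is an evaluation of asymptotic formulas, not a theorem about the finite, modular network of the cat.

## 5. CONCLUDING REMARKS

This article has resolved the splitting reported in [1] into two transitions, and has located both exactly for random thalamocortical networks of mean degree at least $\log n$. The cortex cancels the mean thalamic input, and in doing so it supplies the thalamus with a ferromagnetic coupling $\kappa$ and a slowly freezing Gaussian field of strength $\sigma$. Their competition fixes the first threshold, which is the same for the Metropolis and heat-bath rules.

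The limit $n\to\infty$ is taken before $t\to\infty$, so the results concern the non-equilibrium evolution and make no claim about the Gibbs measure. For the Metropolis rule in Theorem 1, we have determined the late-time value of every limit path, but have not proved that the limit path is unique. The initial state has a thalamic bias, however small, and no cortical bias. The equal biases used in [1] are not covered. The resemblance between thalamic and cortical correlation patterns noted in [1] is also not addressed. Treating it would require extending the analysis to modular, topographically connected networks.
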